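\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{geometry}
\usepackage{amsmath, amsthm, amssymb}

\newtheorem{lem}{Lemma}
\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{prop}{Proposition}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newtheorem{rmk}{Remark}

\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cM}{\mathcal{M}}

\title{A short proof of the Purity Conjecture in type $C$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A collection of $n$-element subsets of $\{1,2,\ldots,2n\}$ is \emph{symmetric} if it is preserved by reflecting and then complementing its members. Karpman showed that, in any positroid of type $C$, the symmetric weakly separated collections which are maximal by inclusion are exactly the sets of face labels of symmetric plabic graphs. We give a short proof of this theorem. As in the original proof, we start by placing the collection among the face labels of an ordinary plabic graph. An elementary lemma about chords then shows that if the collection contains two of the labels around a vertex, it contains all of them. Since it contains the labels along the boundary, it contains every label.
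\end{abstract}

\maketitle

\section{Introduction}

Place the elements of $[m]=\{1,2,\ldots,m\}$ on a circle. Subsets $I$ and $J$ of the same size are \emph{weakly separated} if no chord with ends in $I\setminus J$ crosses a chord with ends in $J\setminus I$. The notion is due to Leclerc and Zelevinsky \cite{LZ98}, and Scott's \emph{Purity Conjecture} \cite{Sco05} asserts that all inclusion-maximal collections of pairwise weakly separated $k$-element sets have the same size. Purity was established by Danilov, Karzanov and Koshevoy \cite{DKK10} and by Oh, Postnikov and Speyer \cite{OPS15}. The latter authors worked inside an arbitrary positroid, and identified the maximal collections with the sets of face labels of Postnikov's reduced plabic graphs \cite{Pos06}.

For the Lagrangian Grassmannian, the relevant graphs are the \emph{symmetric} plabic graphs of \cite{KS18,Kar18}, on which a reflection of the disk acts by reversing colors. The reflection acts on face labels by an involution $I\mapsto\bar I$, and a collection closed under this involution is called \emph{symmetric}. Karpman \cite{Kar20} proved that for a symmetric weakly separated collection $\cC$ in a positroid $\cM$ of type $C$, two conditions are equivalent:
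\begin{enumerate}
\item No larger symmetric weakly separated collection in $\cM$ contains $\cC$.
\item $\cC$ consists of the face labels of a symmetric plabic graph for $\cM$.
\end{enumerate}

We know of two earlier arguments. Both start from purity in type $A$, and both study how a planar tiling meets its axis of reflection. Karpman extends $\cC$ to a maximal collection, not assumed symmetric, and observes that a member $K$ of the extension lies in $\cC$ as soon as it is \emph{admissible}, that is, weakly separated from $\bar K$. The difficulty is to prove admissibility. In \cite{Kar20}, triangulated plabic tilings and connectivity under mutations are used to find a \emph{spine} in $\cC$, a chain of sets running along the axis. Admissibility then follows from a case analysis involving the spine and the alignments of the decorated permutation of $\cM$. Danilov, Karzanov and Koshevoy \cite{DKK20} prove symmetric purity for subsets of all sizes, which implies purity for $\cM=\binom{[2n]}{n}$. They use combined tilings of a zonogon, reflecting half of the tiling when the axis is covered by edges, and adapting Karpman's analysis when it is not.

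In this note we keep Karpman's first step, and replace the proof of admissibility by a local statement: \emph{if $I$, $J$ and $K$ are distinct labels around one vertex, and $\bar K$ is weakly separated from $I$ and $J$, then $\bar K$ is weakly separated from $K$.} This takes a few lines to prove and does not involve the positroid. It lets membership in $\cC$ spread from the boundary of a plabic graph to all of its faces, so that no spine, mutations or alignments are needed. Apart from basic properties of plabic graphs, the one result we quote is the type $A$ correspondence of \cite{OPS15}, which is also assumed in \cite{Kar20}.

Section \ref{back} recalls this correspondence. Section \ref{sym_face} passes between symmetric graphs and symmetric sets of labels. The local statement is proved in Section \ref{sym_sep}, and Karpman's theorem, for every positroid of type $C$, in Section \ref{proof}.

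\section{Background}
\label{back}

\subsection{Subsets and weak separation}

We write $\binom{[m]}{k}$ for the set of $k$-element subsets of $[m]$, and abbreviate $A\setminus\{x\}$ and $A\cup\{x\}$ to $A-x$ and $A+x$. The notation $A-x$ does not require $x\in A$.

\begin{defn}
Disjoint sets $A,B\subseteq[m]$ are \emph{separated} if no chord with both ends in $A$ crosses a chord with both ends in $B$. Sets $I,J\in\binom{[m]}{k}$ are \emph{weakly separated}, written $I\parallel J$, if $I\setminus J$ and $J\setminus I$ are separated.
\end{defn}

When $m=2n$, put $i'=2n+1-i$ and $A'=\{i'\mid i\in A\}$. The map $i\mapsto i'$ is a reflection of the circle which fixes no element of $[2n]$. For $I\in\binom{[2n]}{n}$, let
\[\bar I=[2n]\setminus I'.\]
A collection is \emph{symmetric} if it is closed under the involution $I\mapsto\bar I$. Since $\bar I\setminus\bar J=(J\setminus I)'$, and reflection preserves crossings of chords, we have, as noted in \cite{Kar20},
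\begin{equation}
\label{bar}
I\parallel J\quad\Longleftrightarrow\quad\bar I\parallel\bar J.
\end{equation}

\subsection{Positroids}

Take a real $k\times m$ matrix of rank $k$ whose maximal minors $\Delta_I$ are nonnegative. The collection $\cM=\{I\mid\Delta_I\neq0\}$ is called a \emph{positroid}. Its \emph{Grassmann necklace} is $\cI=(I_1,\ldots,I_m)$, where $I_i$ is the lexicographically first member of $\cM$ for the order $i<i+1<\cdots<m<1<\cdots<i-1$. A \emph{weakly separated collection in $\cM$} is a collection $\cC$ of pairwise weakly separated sets with $\cI\subseteq\cC\subseteq\cM$.

A positroid $\cM\subseteq\binom{[2n]}{n}$ has \emph{type $C$} if the matrix can be chosen to represent a point of the Lagrangian Grassmannian, which in the conventions of \cite{Kar20} means that $\Delta_I=\Delta_{\bar I}$ for all $I$. We use only the immediate consequence that $\cM$ is symmetric.

\subsection{Plabic graphs and their face labels}

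We follow \cite{Pos06,Sco06,OPS15}. A \emph{plabic graph} is a graph without isolated vertices, drawn without crossings in a disk $D$, whose internal vertices are colored black or white. It has $m$ boundary vertices of degree one, numbered clockwise, and the edges at these vertices are its \emph{legs}. To \emph{redraw} the graph is to apply a homeomorphism of $D$ which is the identity on $\partial D$.

A \emph{trip} starts at a boundary vertex, takes the sharpest left turn at each white vertex and the sharpest right turn at each black vertex, and stops on returning to the boundary. The graph is \emph{reduced} if:
\begin{enumerate}
\item every edge is traversed in each direction by some trip;
\item every internal leaf is the end of a leg;
\item no trip traverses an edge twice, unless that edge is a leg ending at an internal leaf;
\item no two trips pass through two common edges in the same order.
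\end{enumerate}
From now on, all plabic graphs are reduced.

The \emph{label} of a face is the set of $i\in[m]$ such that the face lies to the left of the trip ending at $i$. If leg $i$ ends at an internal leaf, then $i$ belongs to every label when the leaf is white, and to no label when it is black. All labels have the same size $k$, and we write $\cF(G)$ for the set of labels of $G$. The labels $I_i$ of the faces meeting $\partial D$ between $i-1$ and $i$ form the Grassmann necklace of a unique positroid $\cM$, and we call $G$ a plabic graph \emph{for $\cM$}. The following description of the labels near a vertex is standard.

\begin{lem}
\label{vertex}
Let $v$ be an internal vertex which is not a leaf. The faces on the two sides of any edge at $v$ have different labels. The labels of the faces around $v$ contain a common $(k-1)$-element set if $v$ is white, and lie in a common $(k+1)$-element set if $v$ is black.
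\end{lem}

\begin{proof}
Suppose $v$ is white. Consider two consecutive corners at $v$, lying in faces with labels $I$ and $J$. Each corner is turned by a trip which keeps that face on its left; say these trips end at $a$ and $b$, respectively. They are the two trips along the edge between the corners, so $a\neq b$ and $J=I-a+b$. Thus $I\neq J$, and the set $I-a=J-b$ is the same at every corner. If $v$ is black, exchange left with right, and labels with their complements.
\end{proof}

\subsection{Maximal weakly separated collections}

Contracting an edge between internal vertices of the same color does not change the face labels. Neither does erasing an internal vertex of degree two and merging its edges. Call a plabic graph \emph{contracted} if neither operation applies.

\begin{thm}[{\cite[Theorems 1.3 and 1.5]{OPS15}}]
\label{ops}
Let $\cM$ be a positroid.
\begin{enumerate}
\item For every plabic graph $G$ for $\cM$, the set $\cF(G)$ is a weakly separated collection in $\cM$ which is maximal by inclusion.
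\item Every such maximal collection is $\cF(G)$ for a contracted plabic graph $G$ for $\cM$, which is unique up to redrawing.
\item All of these maximal collections have the same size.
\end{enumerate}
\end{thm}

The bijection of \cite{OPS15} is understood modulo the two operations above. We have stated it using the contracted representative, which is the planar dual of the plabic tiling of the collection.

\section{Symmetric face labels}
\label{sym_face}

Let $m=2n$, space the boundary vertices evenly, and let $\rho$ be the reflection of $D$ taking each $i$ to $i'$. Write $\bar G$ for the graph $\rho(G)$ with its colors reversed. Then $G$ is \emph{symmetric} if $\bar G=G$. The two statements of this section correspond to results of \cite{Kar20}, where the second is proved using plabic tilings. We derive it from the uniqueness in Theorem \ref{ops}.

\begin{lem}
\label{mirror}
Let $G$ be a plabic graph with labels in $\binom{[2n]}{n}$. Then $\bar G$ is reduced, and $\cF(\bar G)=\{\bar I\mid I\in\cF(G)\}$.
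\end{lem}

\begin{proof}
Reflecting exchanges left and right turns, and so does reversing colors. Hence $\rho$ carries the trips of $G$ to the trips of $\bar G$, and $\bar G$ is reduced. A face $F$ is left of the trip of $G$ ending at $i$ exactly when $\rho(F)$ is right of the trip of $\bar G$ ending at $i'$. So if $F$ has label $I$, then $\rho(F)$ has label $\bar I$.
\end{proof}

\begin{prop}
\label{redraw}
Let $G$ be a contracted plabic graph such that $\cF(G)\subseteq\binom{[2n]}{n}$ is symmetric. Then $G$ can be redrawn as a symmetric plabic graph.
\end{prop}

\begin{proof}
By Lemma \ref{mirror}, the contracted graphs $G$ and $\bar G$ have the same labels. They have the same positroid, since $I_i$ is the lexicographically first label in the order starting at $i$. By Theorem \ref{ops}, $G$ is a redrawing of $\bar G$. Composing this redrawing with $\rho$ gives a homeomorphism $h$ of $D$ which preserves $G$, reverses its colors, and agrees with $\rho$ on $\partial D$.

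It remains to straighten $h$ into $\rho$. This is an easy case of a classical argument (see \cite{CK94}), which we include. The connected graph $G\cup\partial D$ divides $D$ into cells permuted by $h$, so we may take $h$ to permute the triangles of their barycentric subdivision linearly. Then $h^2$ preserves orientation and fixes $\partial D$ pointwise, so it is the identity on the triangles along $\partial D$, then on their neighbors, and thus everywhere. Near a fixed point, $h$ is the cone over an orientation-reversing map of a circle, or of an interval if the point is on $\partial D$. Such a map has exactly two fixed points, or one, respectively. The fixed set of $h$ is therefore a compact one-manifold whose boundary is the pair of points of $\partial D$ fixed by $\rho$. It contains an arc joining these points, and $h$ exchanges the two sides $D_1$ and $D_2$ of this arc.

Choose a homeomorphism $g$ from $D_1$ onto a half-disk which is the identity on the semicircle $D_1\cap\partial D$, and extend it to $D_2$ by the formula $\rho gh$. Then $g$ is a redrawing with $gh=\rho g$, so $g(G)$ is symmetric.
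\end{proof}

\section{Separating a set from its mirror image}
\label{sym_sep}

\begin{lem}
\label{delete}
Let $A,B\subseteq[m]$ be disjoint with $|B|\geq3$, and let $y\neq z$. If $A$ is separated from both $B-y$ and $B-z$, then $A$ is separated from $B$.
\end{lem}

\begin{proof}
Take a chord with both ends in $A$. Each of $B-y$ and $B-z$ lies on one side of it. These sets have a point in common, so their union $B$ lies on one side of it.
\end{proof}

The key step applies Lemma \ref{delete} twice. The first application uses two neighbors of $K$, and the second uses the reflection.

\begin{lem}
\label{triangle}
Let $I,J,K\in\binom{[2n]}{n}$ be distinct sets which contain a common $(n-1)$-element set, or lie in a common $(n+1)$-element set. If $I\parallel\bar K$ and $J\parallel\bar K$, then $K\parallel\bar K$.
\end{lem}

\begin{proof}
We must show that the sets
\[A=K\setminus\bar K=\{i\mid i,i'\in K\},\qquad B=\bar K\setminus K=\{i\mid i,i'\notin K\}\]
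are separated. Note that $A'=A$, $B'=B$ and $|A|=|B|$. If $|A|\leq2$, then $A$ and $B$ are empty or are the ends of two parallel chords, and we are done. So assume $|A|=|B|\geq3$. For $L=K-x+y$ we have $A-x\subseteq L\setminus\bar K$ and $B-y\subseteq\bar K\setminus L$. Hence
\begin{equation}
\label{neighbor}
(K-x+y)\parallel\bar K\quad\Longrightarrow\quad A-x\text{ and }B-y\text{ are separated}.
\end{equation}

In the first case, $I=K-x+y$ and $J=K-x+z$ with $y\neq z$. By \eqref{neighbor} and Lemma \ref{delete}, $A-x$ is separated from $B$. Reflecting, $A-x'$ is separated from $B$. Since $x\neq x'$, Lemma \ref{delete} shows that $A$ is separated from $B$.

In the second case, $I=K-x+y$ and $J=K-z+y$ with $x\neq z$. The same three steps show that $A$ is separated from $B-y$, then from $B-y'$, and then from $B$.
\end{proof}

\section{Proof of the Main Result}
\label{proof}

We now move through the graph, passing from the two labels along an edge to a third label at its endpoint. Oh and Speyer \cite{OS14} enlarge collections in a similar way, one triangle at a time, in their study of mutations.

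\begin{thm}[Karpman \cite{Kar20}]
\label{main}
Let $\cM$ be a positroid of type $C$, and let $\cC$ be a symmetric weakly separated collection in $\cM$. Then $\cC$ is maximal by inclusion among such collections if and only if $\cC=\cF(G)$ for a symmetric plabic graph $G$ for $\cM$.
\end{thm}

\begin{proof}
If $\cC=\cF(G)$, then $\cC$ is maximal even among all weakly separated collections in $\cM$, by Theorem \ref{ops}.

Conversely, suppose $\cC$ is maximal among symmetric collections. Extend it to a maximal weakly separated collection in $\cM$. By Theorem \ref{ops}, the extension is $\cF(G)$ for a contracted plabic graph $G$ for $\cM$. Each $K\in\cF(G)$ lies in $\cM$ and is weakly separated from every member of $\cC$. The same is true of $\bar K$, by \eqref{bar} and the symmetry of $\cM$ and $\cC$. So if $K\parallel\bar K$, then $\cC\cup\{K,\bar K\}$ is a symmetric weakly separated collection in $\cM$, and maximality gives $K\in\cC$.

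Call an edge of $G$ \emph{good} if the labels on both of its sides belong to $\cC$. Every leg is good, since $\cI\subseteq\cC$. We claim that if one edge at an internal vertex $v$ is good, then all edges at $v$ are good. This is trivial for a leaf. Otherwise, by Lemma \ref{vertex}, the labels $I,J\in\cC$ along the good edge are distinct. Let $K$ be any other label around $v$. We have just seen that $\bar K$ is weakly separated from $I$ and $J$. By Lemmas \ref{vertex} and \ref{triangle} we get $K\parallel\bar K$, so $K\in\cC$, which proves the claim.

Every edge lies on a trip, and every trip starts with a leg. Thus all edges are good, and $\cC=\cF(G)$. By Proposition \ref{redraw}, $G$ can be redrawn as a symmetric plabic graph.
\end{proof}

\begin{cor}
In a positroid $\cM$ of type $C$, every inclusion-maximal symmetric weakly separated collection has the largest size possible for any weakly separated collection in $\cM$. In particular, maximality by inclusion and maximality by size agree for symmetric collections.
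\end{cor}

\begin{proof}
Combine Theorem \ref{main} with parts (1) and (3) of Theorem \ref{ops}.
\end{proof}

\begin{rmk}
One neighbor would not suffice in Lemma \ref{triangle}. For $n=4$ and $K=\{1,3,6,8\}$, the set $\bar K=\{2,4,5,7\}$ is weakly separated from $K-6+2$, but not from $K$.

Nor does Theorem \ref{main} follow formally from Theorem \ref{ops} and \eqref{bar}. The involution $I\mapsto I'$ also preserves weak separation, but on $\binom{[4]}{2}$ it exchanges the crossing sets $\{1,3\}$ and $\{2,4\}$. The other four sets therefore form a weakly separated collection which is maximal among those invariant under $I\mapsto I'$, but is not maximal among all weakly separated collections.
\end{rmk}

\end{document}
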